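\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{{\vec n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\qandq}{\quad\text{and}\quad}

\numberwithin{equation}{section}

\begin{document}

\title[Strong Asymptotics of Angelesco MOPs: A Short Proof]{Strong Asymptotics of Multiple Orthogonal Polynomials for Angelesco Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C05, 41A21}

\begin{abstract}
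We give a short proof of the theorem of Aptekarev, Denisov, and Yattselev on strong asymptotics of type II multiple orthogonal polynomials for Angelesco systems of uniformly Szeg\H{o} measures in non-marginal directions. We show that the nonlinear map which these polynomials fix is a contraction, uniformly in the multi-index. Its limit is found with the help of a Lagrange interpolant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Orthogonal Polynomials}

Let $\mu$ be a finite positive Borel measure on $\R$ whose support is compact and infinite. We write $\Delta(\mu)$ for the convex hull of the support, $|\mu|$ for the mass, and $d\mu=\mu'dx+d\mu^s$ for the Lebesgue decomposition. The \emph{monic orthogonal polynomial} $T_n(\mu)$ is the monic polynomial of degree $n$ that is orthogonal in $L^2(\mu)$ to all polynomials of lower degree. It has the least norm among monic polynomials of degree $n$, and it is unchanged when $\mu$ is multiplied by a positive constant. Its zeros are simple and interior to $\Delta(\mu)$.

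For an interval $\Delta=[\alpha,\beta]$ of length $|\Delta|>0$, put $D_\Delta:=\overline\C\setminus\Delta$ and
\[
w_\Delta(z):=\sqrt{(z-\alpha)(z-\beta)},\qquad d\omega_\Delta(x):=\frac{dx}{\pi|w_\Delta(x)|},\quad x\in\Delta,
\]
where $w_\Delta$ is holomorphic off $\Delta$ and $w_\Delta(z)\sim z$ at infinity. The function
\[
z_\Delta(\zeta):=\frac{\alpha+\beta}2+\frac{|\Delta|}4\left(\zeta+\frac1\zeta\right)
\]
maps the unit disk $\D$ conformally onto $D_\Delta$. It carries the normalized arclength measure $m$ on the unit circle $\T$ to $\omega_\Delta$. Its inverse $\phi_\Delta:D_\Delta\to\D$ satisfies
\begin{equation}\label{phi}
\frac1{\phi_\Delta}-\phi_\Delta=\frac{4w_\Delta}{|\Delta|},\qquad
\frac1{|\phi_\Delta(z)|}+|\phi_\Delta(z)|=2\,\frac{|z-\alpha|+|z-\beta|}{|\Delta|}.
\end{equation}
Subscripts $\pm$ denote boundary values on $\Delta$ from above and from below.

\subsection{Strong Asymptotics}

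For $\Delta\subseteq\Delta(\mu)$, we write $\mu\in\mathrm{Sz}(\Delta)$ if $\log\mu'\in L^1(\omega_\Delta)$. In this case we put $v_\Delta:=\pi|w_\Delta|\mu'$, so that $\mu'dx=v_\Delta d\omega_\Delta$ on $\Delta$, and define the \emph{Szeg\H{o} function}
\[
G(\mu_{|\Delta},z):=\exp\left(\frac{w_\Delta(z)}2\int_\Delta\frac{\log v_\Delta(x)}{z-x}\,d\omega_\Delta(x)\right),\quad z\in D_\Delta.
\]
A function $F$ is called outer in $H^2(D_\Delta)$ if $F\circ z_\Delta$ is outer in $H^2(\D)$, see \cite[Chapter~2]{Duren}. The Szeg\H{o} function is the only conjugate-symmetric outer function in $H^2(D_\Delta)$ that is positive at infinity and satisfies $|G_\pm|^2=v_\Delta$ almost everywhere on $\Delta$.

When $\Delta=\Delta(\mu)$, this function governs the strong asymptotics of $T_n(\mu)$, see \cite[Chapter~XII]{Szego}. From the classical theory we need only the Szeg\H{o}--Verblunsky theorem \cite[Chapter~2]{Simon}: if $\sigma$ is a finite positive measure on $\T$ with absolutely continuous part $\sigma'dm$, then
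\begin{equation}\label{SV}
\inf\left\{\int|r|^2d\sigma:\ r\text{ is a polynomial},\ r(0)=1\right\}=\exp\int\log\sigma'\,dm.
\end{equation}
If $\sigma$ is invariant under conjugation, real polynomials suffice in \eqref{SV}, since replacing $r(\zeta)$ by $\frac12\big(r(\zeta)+\overline{r(\bar\zeta)}\big)$ does not increase the integral.

\subsection{Multiple Orthogonal Polynomials}

Let $d\ge2$ and $I_d:=\{1,\ldots,d\}$. Measures $\mu_1,\ldots,\mu_d$ as above form an \emph{Angelesco system} if the intervals $J_i:=\Delta(\mu_i)$ are pairwise disjoint. For $\n=(n_1,\ldots,n_d)\in\N^d$, there is exactly one monic polynomial $P_\n$ of degree $|\n|:=n_1+\cdots+n_d$ such that
\begin{equation}\label{ortho}
\int x^kP_\n(x)\,d\mu_i(x)=0,\quad 0\le k<n_i,\quad i\in I_d,
\end{equation}
see \cite{Ang19}. This \emph{multiple orthogonal polynomial} (MOP) factors as $P_\n=P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic of degree $n_i$ and has its zeros in $J_i$. The other factors keep their signs on $J_i$, so \eqref{ortho} says that
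\begin{equation}\label{system}
P_{\n,i}=T_{n_i}\Big(\prod_{j\ne i}|P_{\n,j}|\,\mu_i\Big),\quad i\in I_d.
\end{equation}

Given $\vec c\in(0,1)^d$ with $c_1+\cdots+c_d=1$, a \emph{non-marginal ray sequence} $\mathcal N(\vec c)$ is any sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\vec c$. Aptekarev, Denisov, and Yattselev \cite{ADY24} found the strong asymptotics of $P_{\n,i}$ along such sequences. Our purpose is to give a simpler proof of their theorem. In Section~\ref{sec:sa} we state it, discuss earlier work, and deduce it from two results on ordinary orthogonal polynomials (OPs). These are proved in Sections~\ref{sec:vw} and~\ref{sec:st}. No result of \cite{ADY24} is used.

\section{Weak Asymptotics of MOPs}

Let $V^\omega(z):=-\int\log|z-t|\,d\omega(t)$ be the logarithmic potential of a measure $\omega$. Gonchar and Rakhmanov \cite{GR81} described the limiting distribution of the zeros of $P_\n$ by the \emph{vector equilibrium measure} $(\omega_{\vec c,1},\ldots,\omega_{\vec c,d})$. It is the unique vector of positive measures such that $\omega_{\vec c,i}$ has mass $c_i$, its support is an interval $\Delta_{\vec c,i}\subseteq J_i$, and
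\begin{equation}\label{equil}
2V^{\omega_{\vec c,i}}(x)+\sum_{j\ne i}V^{\omega_{\vec c,j}}(x)
\begin{cases}=\ell_{\vec c,i},&x\in\Delta_{\vec c,i},\\ \ge\ell_{\vec c,i},&x\in J_i,\end{cases}
\end{equation}
for some constants $\ell_{\vec c,i}$, $i\in I_d$. The inclusion $\Delta_{\vec c,i}\subseteq J_i$ may be strict, which is known as the \emph{pushing effect}.

We use the subscript $\n$ in place of $\vec c$ when $\vec c=\n/|\n|$. Besides \eqref{equil}, we need one fact about these measures, from \cite[Proposition~2.1]{Ya16} (Proposition~1 in the arXiv version).

\begin{proposition}\label{prop:supports}
Along any non-marginal ray sequence $\mathcal N(\vec c)$, the endpoints of $\Delta_{\n,i}$ converge to those of $\Delta_{\vec c,i}$ for every $i\in I_d$.
\end{proposition}

Since $|\n|\omega_{\n,i}$ has integer mass $n_i$, the function
\[
\Phi_{\n,i}(z):=\exp\left(|\n|\int\log(z-x)\,d\omega_{\n,i}(x)\right)
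\]
is single-valued, holomorphic, and non-vanishing in $\C\setminus\Delta_{\n,i}$. At infinity, $\Phi_{\n,i}(z)\sim z^{n_i}$.

\section{Strong Asymptotics of MOPs}\label{sec:sa}

\subsection{Uniformly Szeg\H{o} Measures}

Let $\Delta_n\subseteq\Delta(\mu)$ be intervals converging to $\Delta$, and let $l_n$ be the increasing affine map of $\Delta$ onto $\Delta_n$. We say that $\mu$ is \emph{Szeg\H{o} along} $\Delta_n\to\Delta$ if
\begin{equation}\label{usz}
\mu\in\mathrm{Sz}(\Delta)\qandq\lim_{n\to\infty}\int_\Delta\big|\log\mu'\circ l_n-\log\mu'\big|\,d\omega_\Delta=0.
\end{equation}
Then $\mu\in\mathrm{Sz}(\Delta_n)$ for all large $n$. The class $\mathrm{USz}(\Delta)$ of \emph{uniformly Szeg\H{o}} measures, introduced in \cite{ADY24}, consists of the measures that satisfy \eqref{usz} for every such sequence of intervals. If $\Delta_n=\Delta$ for all large $n$, then \eqref{usz} is just the condition $\mu\in\mathrm{Sz}(\Delta)$.

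\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $\mu_1,\ldots,\mu_d$ be an Angelesco system and $\mathcal N(\vec c)$ a non-marginal ray sequence. Assume, for each $i\in I_d$, that $\mu_i\in\mathrm{USz}(\Delta_{\vec c,i})$, or merely that $\mu_i$ is Szeg\H{o} along $\Delta_{\n,i}\to\Delta_{\vec c,i}$, $\n\in\mathcal N(\vec c)$. Put $v_i:=\pi|w_{\Delta_{\vec c,i}}|\mu_i'$.

There is a unique collection of conjugate-symmetric outer functions $S_i\in H^2(D_{\Delta_{\vec c,i}})$, $i\in I_d$, such that $S_i(\infty)>0$ and
\begin{equation}\label{bvp}
|S_{i\pm}(x)|^2\prod_{j\ne i}S_j(x)=v_i(x)\quad\text{for a.e. }x\in\Delta_{\vec c,i}.
\end{equation}
For each $i\in I_d$, along $\mathcal N(\vec c)$ and locally uniformly in $D_{\Delta_{\vec c,i}}$,
\begin{equation}\label{asymp}
P_{\n,i}(z)=(1+o(1))\,\Phi_{\n,i}(z)\,\frac{S_i(\infty)}{S_i(z)}.
\end{equation}
\end{theorem}

This is \cite[Theorem~3.4]{ADY24}, together with the existence and uniqueness of the functions appearing in it. The second form of the hypothesis also covers the remark made there that the plain Szeg\H{o} condition suffices when the supports do not move. The case $d=2$, $\n=(n,n)$ goes back to Aptekarev \cite{Ap88}. Analytic weights are treated by the Riemann--Hilbert method in \cite{Ya16,ADY21,Ya24}; the first of these papers allows Fisher--Hartwig singularities.

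The proof in \cite{ADY24} has two parts. The first concerns OPs with varying weights. It combines Totik's weighted approximation theorem \cite[Theorem~10.2]{Totik} with extensions of the results of \cite{CYLL98,St00} on reciprocal polynomial weights. Applying it requires uniform bounds on the equilibrium densities, obtained on a Riemann surface, and a separate analysis of the pushing effect. Denisov and Yattselev \cite{DY26} have recently developed this part further by the same general strategy, allowing the supports to collapse to a point. The second part treats \eqref{system} as a fixed point problem, which is solved with Fredholm theory and the Schauder--Tychonoff theorem.

We keep this division and replace both arguments.
\begin{itemize}
\item The external fields in \eqref{equil} are potentials of positive measures on $\R$, so they decrease along vertical lines. For such fields an almost extremal polynomial is given by Lagrange interpolation, and one contour integral estimates the error (Theorem~\ref{thm:vw}). We need no bounds on the equilibrium density, and hard edges, soft edges, and transitions between them are treated alike.
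\item The map behind \eqref{system} is a strict contraction in the variation norm for every $\n$, with a constant that depends only on the intervals $J_i$ (Theorem~\ref{thm:st}). This gives the convergence of the fixed points, as well as the existence and uniqueness of the $S_i$.
\end{itemize}

Several ideas are borrowed. The fixed point approach is due to Aptekarev \cite{Ap88,Ap99}, and the operators $\mathcal D_\n$ below are, up to normalization, those of \cite{ADY24}. For Nikishin systems, Gonz\'alez Ricardo and L\'opez Lagomasino \cite{GL21} apply Banach's theorem to the limiting operator and Brouwer's theorem to the operators of finite degree. The sum of two boundary values as a trial function and the concluding $L^2$ computation in Section~\ref{sec:vw} follow Widom \cite{Widom}. Splitting an equilibrium measure into pieces of equal mass is standard, see \cite{Totik}, and the contour plays the role of the lens in the Riemann--Hilbert method. Section~\ref{sec:st} starts from A.~Markov's formula for the motion of zeros \cite[Section~6.12]{Szego}; his monotonicity theorem is extended to Angelesco systems in \cite{CG25}. We do not know an earlier source for the upper bound in Lemma~\ref{lem:markov}.

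\subsection{Proof of Theorem~\ref{thm:main}}

Let $X$ be the space of vectors $\vec f=(f_1,\ldots,f_d)$, where $f_i$ is a real absolutely continuous function on $J_i$ considered up to an additive constant. It is a Banach space with the norm
\[
\|\vec f\,\|:=\sum_{i\in I_d}\int_{J_i}|f_i'|\,dx.
\]
For a real continuous function $f$ on $J_j$, put
\[
T_{\n,j}[f]:=T_{n_j}\Big(e^f\prod_{k\ne j}|\Phi_{\n,k}|\,\mu_j\Big)\qandq G_j[f]:=G\big(e^f\mu_{j|\Delta_{\vec c,j}},\cdot\,\big).
\]
We apply Theorem~\ref{thm:vw} with $\mu=\mu_j$, $n=n_j$, $\lambda_n=|\n|\omega_{\n,j}$, and $\nu_n=|\n|\sum_{k\ne j}\omega_{\n,k}$. Its condition (A) holds by \eqref{equil} and because $c_j>0$. Condition (B) holds by Proposition~\ref{prop:supports} and our hypothesis. Thus, if $h_\n\to h$ uniformly on $J_j$, then
\begin{equation}\label{scalar}
\frac{T_{\n,j}[h_\n]}{\Phi_{\n,j}}\to\frac{G_j[h](\infty)}{G_j[h]}\quad\text{locally uniformly in }D_{\Delta_{\vec c,j}}.
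\end{equation}
Here and below all limits are taken along $\mathcal N(\vec c)$.

Conjugate-symmetric outer functions that are positive at infinity are positive on the real line off their cuts. Hence we can define maps $\mathcal D_\n,\mathcal D:X\to X$ by
\[
(\mathcal D_\n\vec f\,)_i:=\sum_{j\ne i}\log\left|\frac{T_{\n,j}[f_j]}{\Phi_{\n,j}}\right|,\qquad
(\mathcal D\vec f\,)_i:=-\sum_{j\ne i}\log G_j[f_j]\qquad\text{on }J_i.
\]
Adding constants to the $f_j$ does not change these elements of $X$.

\begin{lemma}\label{lem:contr}
There is $q<1$ such that $\mathcal D$ and all $\mathcal D_\n$ are Lipschitz on $X$ with constant $q$. Moreover, $\mathcal D_\n\vec f\to\mathcal D\vec f$ for every $\vec f\in X$.
\end{lemma}

\begin{proof}
Let $K_j:=\bigcup_{i\ne j}J_i$ and $q:=\max_j|J_j|/(|J_j|+\dist(J_j,K_j))$. Theorem~\ref{thm:st} gives
\[
\|\mathcal D_\n\vec f-\mathcal D_\n\vec g\,\|\le\sum_{j\in I_d}\int_{K_j}\left|\frac d{dx}\log\left|\frac{T_{\n,j}[f_j]}{T_{\n,j}[g_j]}\right|\right|dx\le q\,\|\vec f-\vec g\,\|.
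\]
The functions in \eqref{scalar} are holomorphic and the limit has no zeros, so their logarithmic derivatives converge uniformly on $K_j$. Hence $\mathcal D_\n\vec f\to\mathcal D\vec f$, and the Lipschitz bound passes to the limit.
\end{proof}

By Banach's theorem, $\mathcal D$ has a unique fixed point $\vec f\in X$. We fix a representative of it and write $G_i:=G_i[f_i]$.

\begin{lemma}\label{lem:S}
The functions $S_i$ exist and are unique. Each $S_i$ is a constant multiple of $G_i$.
\end{lemma}

\begin{proof}
The equality $\mathcal D\vec f=\vec f$ means that $f_i+\sum_{j\ne i}\log G_j=b_i$ on $J_i$ for some constants $b_i$. Since $|G_{i\pm}|^2=e^{f_i}v_i$, the functions $e^{-a_i}G_i$, $a_i\in\R$, satisfy \eqref{bvp} exactly when
\[
a_i+\sum_{j\in I_d}a_j=b_i,\quad i\in I_d.
\]
This system has the unique solution $a_i=b_i-\frac1{d+1}\sum_jb_j$.

Conversely, let $\{S_i\}$ be any collection as in the theorem, and put $g_i:=-\sum_{j\ne i}\log S_j$ on $J_i$. By \eqref{bvp}, $|S_{i\pm}|^2=e^{g_i}v_i$, so $S_i=G_i[g_i]$. Hence $\mathcal D\vec g=\vec g$. Thus $\vec g=\vec f$ in $X$, and $S_i$ is a positive multiple of $G_i$.
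\end{proof}

\begin{lemma}
Formula \eqref{asymp} holds.
\end{lemma}

\begin{proof}
Put $f_{\n,i}:=\sum_{j\ne i}\log|P_{\n,j}/\Phi_{\n,j}|$ on $J_i$. By \eqref{system}, $P_{\n,i}=T_{\n,i}[f_{\n,i}]$, and so $\mathcal D_\n\vec f_\n=\vec f_\n$. Lemma~\ref{lem:contr} yields
\[
\|\vec f_\n-\vec f\,\|\le\|\mathcal D_\n\vec f_\n-\mathcal D_\n\vec f\,\|+\|\mathcal D_\n\vec f-\mathcal D\vec f\,\|\le q\,\|\vec f_\n-\vec f\,\|+o(1).
\]
Therefore $\|\vec f_\n-\vec f\,\|\to0$. After adding suitable constants, which do not affect $T_{\n,i}[f_{\n,i}]$, the functions $f_{\n,i}$ converge to $f_i$ uniformly on $J_i$. By \eqref{scalar} and Lemma~\ref{lem:S},
\[
P_{\n,i}/\Phi_{\n,i}\to G_i(\infty)/G_i=S_i(\infty)/S_i
\]
locally uniformly in $D_{\Delta_{\vec c,i}}$.
\end{proof}

\section{Strong Asymptotics of OPs with Varying Weights}\label{sec:vw}

\subsection{Main Theorem}

In this section $n$ runs through a sequence of positive integers tending to infinity. Repetitions are allowed, and a subscript $n$ refers to a term of the sequence. We write $a\lesssim b$ if $a\le Cb$ for all large $n$, with $C$ independent of $n$ and of the variable point.

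\begin{theorem}\label{thm:vw}
Let $J=\Delta(\mu)$. Assume the following.
\begin{itemize}
\item[(A)] $\lambda_n$ is a positive measure of mass $n$ whose support is an interval $\Delta_n=[\alpha_n,\beta_n]\subseteq J$, and $\nu_n$ is a positive measure with compact support in $\R\setminus J$ and $|\nu_n|\lesssim n$. For some constant $\ell_n$, the function
\[
U_n:=2V^{\lambda_n}+V^{\nu_n}-\ell_n
\]
vanishes on $\Delta_n$ and is non-negative on $J$.
\item[(B)] $\Delta_n$ converges to a non-degenerate interval $\Delta$, and \eqref{usz} holds.
\item[(C)] $h_n$ are real continuous functions that converge to $h$ uniformly on $J$.
\end{itemize}
Put $\Phi_n(z):=\exp\int\log(z-x)\,d\lambda_n(x)$ and $T_n:=T_n\big(e^{h_n-V^{\nu_n}}\mu\big)$. Then
\[
\frac{T_n(z)}{\Phi_n(z)}\to\frac{G(e^h\mu_{|\Delta},\infty)}{G(e^h\mu_{|\Delta},z)}\quad\text{locally uniformly in }D_\Delta.
\]
\end{theorem}

The theorems of \cite[Section~4]{ADY24} and \cite{DY26} allow external fields that are not of this form, under conditions on the equilibrium density. We do not need that generality.

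\subsection{Proof of Theorem~\ref{thm:vw}}

Replacing $\mu$ by $e^h\mu$ preserves \eqref{usz}, so we assume that $h=0$. We abbreviate $w_{\Delta_n},\phi_{\Delta_n},z_{\Delta_n}$ to $w_n,\phi_n,z_n$.

By (A), the restriction of $V^{\lambda_n}$ to $\Delta_n$ is finite and continuous. Hence $\lambda_n$ has no atoms, and $V^{\lambda_n}$ is continuous in $\C$ by the continuity principle \cite[Theorem~3.1.3]{Ransford}. So $\Phi_n$ extends continuously to each side of $\Delta_n$, endpoints included, with
\[
\Phi_{n\pm}(x)=\exp\big(-V^{\lambda_n}(x)\pm\pi\ic\lambda_n([x,\beta_n])\big).
\]
The function $E_n:=e^{V^{\nu_n}-\ell_n}$ on $J$ continues analytically to a neighborhood of the strip $\{\re z\in J\}$, and its modulus there is $e^{V^{\nu_n}-\ell_n}$. Put $B_n:=E_n/\Phi_n^2$. Then
\begin{equation}\label{B}
|B_n|=e^{U_n}\ \text{ in the strip},\qquad B_{n\pm}=\Phi_{n\mp}/\Phi_{n\pm}\ \text{ on }\Delta_n.
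\end{equation}

Let $\Gamma_n$ be the positively oriented boundary of the rectangle $\{\re z\in\Delta_n,\ |\im z|\le1\}$. It meets the real line at $\alpha_n$ and $\beta_n$. For $s\in\Gamma_n$ and $y=|\im s|$ we have
\begin{equation}\label{Gamma}
\dist(s,\Delta_n)=y,\qquad \sqrt y\lesssim|w_n(s)|\lesssim\sqrt y,\qquad 1\lesssim|\phi_n(s)|\le1.
\end{equation}

\begin{lemma}\label{lem:U}
There is $c>0$ such that
\begin{itemize}
\item[(i)] $|B_n(s)|\le e^{-cn(\im s)^2}$ for $s\in\Gamma_n$;
\item[(ii)] $U_n(x)\ge cn\dist(x,\Delta_n)^2$ for $x\in J$;
\item[(iii)] $|\Phi_n(x+\ic n^{-2})|\lesssim|\Phi_n(x)|$ for $x\in\Delta_n$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\Delta_n$ we have $U_n(x)=0$, and therefore
\begin{equation}\label{vertical}
\begin{aligned}
-U_n(x+\ic y)&=\frac12\int\log\left(1+\frac{y^2}{(x-t)^2}\right)d(2\lambda_n+\nu_n)(t)\\
&\ge2\log\left|\frac{\Phi_n(x+\ic y)}{\Phi_n(x)}\right|\ge n\log\left(1+\frac{y^2}{|J|^2}\right).
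\end{aligned}
\end{equation}
This gives (i).

On $J\setminus\Delta_n$ we have $U_n''(x)=\int(x-t)^{-2}d(2\lambda_n+\nu_n)(t)\ge2n/|J|^2$. As $U_n$ is continuous and non-negative on $J$ and vanishes on $\Delta_n$, two integrations give (ii).

The function $U_n-(2n+|\nu_n|)\log|\phi_n|$ is superharmonic in $D_{\Delta_n}$, including infinity, and tends to zero on $\Delta_n$. By the minimum principle it is non-negative, so $-U_n\lesssim n\log|1/\phi_n|$. For $x\in\Delta_n$ and $y>0$, the second identity in \eqref{phi} gives $\cosh\log|\phi_n(x+\ic y)|\le1+2y/|\Delta_n|$. Hence $-U_n(x+\ic y)\lesssim n\sqrt y$, and (iii) follows from \eqref{vertical} with $y=n^{-2}$.
\end{proof}

We now pass to the unit circle. Put
\[
g_n:=G(\mu_{|\Delta_n},\cdot)\circ z_n,\qquad g:=G(\mu_{|\Delta},\cdot)\circ z_\Delta,\qquad b_n:=B_n\circ z_n.
\]
Boundary values on $\T$ are taken from within $\D$, and $\|\cdot\|_2$ is the norm in $L^2(m)$. By \eqref{B}, $b_n=\overline{\Phi_n\circ z_n}/(\Phi_n\circ z_n)$ on $\T$. In particular, $|b_n|=1$ there.

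\begin{lemma}\label{lem:weak}
We have $\|g_n-g\|_2\to0$, and $b_n\to0$ weak$^*$ in $L^\infty(m)$.
\end{lemma}

\begin{proof}
Since $z_n=l_n\circ z_\Delta$ and $|w_n\circ l_n|=|w_\Delta|\,|\Delta_n|/|\Delta|$, condition \eqref{usz} gives $\log|g_n|\to\log|g|$ in $L^1(m)$. Hence the outer functions $g_n$ converge to $g$ locally uniformly in $\D$. Moreover,
\[
\|g_n\|_2^2=\int_{\Delta_n}\mu'dx\to\int_\Delta\mu'dx=\|g\|_2^2.
\]
So $g_n\to g$ weakly in $H^2(\D)$ and the norms converge, which proves the first claim.

Let $k\in\Z$. Apply Cauchy's theorem in the upper and lower halves of the rectangle, and then Lemma~\ref{lem:U}(i) and \eqref{Gamma}:
\[
\left|\int b_n\zeta^k\,dm\right|=\left|\frac1{2\pi\ic}\oint_{\Gamma_n}\frac{B_n(s)\phi_n^k(s)}{w_n(s)}\,ds\right|\lesssim e^{-cn}+\int_0^1e^{-cny^2}\frac{dy}{\sqrt y}\to0.
\]
As $|b_n|=1$, the second claim follows.
\end{proof}

The next lemma is the main step. The zeros of $p$ at $\pm1$ remove the need for any local analysis at the endpoints of $\Delta_n$.

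\begin{lemma}\label{lem:trial}
Let $p$ be a real polynomial divisible by $(1-\zeta^2)^{12}$, with $p(0)=1$. Put
\[
A_n:=\Phi_n\,p(\phi_n),\qquad
\Psi_n:=\begin{cases}A_{n+}+A_{n-}&\text{on }\Delta_n,\\ A_n&\text{on }J\setminus\Delta_n.\end{cases}
\]
There are real monic polynomials $Q_n$ of degree $n$ such that
\[
|Q_n(x)-\Psi_n(x)|\lesssim n^{-1/2}|\Phi_n(x)|,\quad x\in J.
\]
\end{lemma}

\begin{proof}
Define $t_1<\cdots<t_n$ in $(\alpha_n,\beta_n)$ by $\lambda_n([\alpha_n,t_k])=k-\frac12$, and let $R_n(z):=\prod_k(z-t_k)$. The distribution functions of $\lambda_n$ and $\sum_k\delta_{t_k}$ differ by at most $\frac12$ and agree at $\alpha_n$ and $\beta_n$. Also, $t\mapsto\log|z-t|$ is monotone on each side of $\re z$. Integration by parts therefore gives, for $z\in\C\setminus\Delta_n$,
\begin{equation}\label{R1}
\left|\log\left|\frac{R_n(z)}{\Phi_n(z)}\right|\right|\le\frac12\int_{\Delta_n}\big|\partial_t\log|z-t|\big|\,dt\le\log\left(1+\frac{|J|}{\dist(z,\Delta_n)}\right).
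\end{equation}
For $x\in\Delta_n$ we have $|R_n(x)|\le|R_n(x+\ic n^{-2})|$. So \eqref{R1} and Lemma~\ref{lem:U}(iii) give
\begin{equation}\label{R2}
|R_n(x)|\lesssim n^2|\Phi_n(x)|.
\end{equation}
By the maximum principle for $R_n/\Phi_n$ in $D_{\Delta_n}$, this bound holds on all of $J$.

Let $Q_n$ be the monic polynomial of degree $n$ that interpolates the real function $\Psi_n$ at the points $t_k$:
\[
Q_n(z):=R_n(z)\left(1+\sum_{k=1}^n\frac{\Psi_n(t_k)}{R_n'(t_k)(z-t_k)}\right).
\]
Put $A_n^*:=B_n\Phi_n\,p(1/\phi_n)$. By \eqref{B} and $\phi_{n+}\phi_{n-}=1$, we have $A^*_{n\pm}=A_{n\mp}$ on $\Delta_n$. Thus $A_n+A_n^*$ is holomorphic inside $\Gamma_n$, continuous up to $\Gamma_n$, and equal to $\Psi_n$ on $\Delta_n$. Outside $\Gamma_n$, the function $A_n/R_n$ is holomorphic, continuous up to $\Gamma_n$, and equal to $1$ at infinity. For $x\in J\setminus\{\alpha_n,\beta_n,t_1,\ldots,t_n\}$, the residue theorem gives
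\begin{align*}
\frac1{2\pi\ic}\oint_{\Gamma_n}\frac{A_n(s)+A_n^*(s)}{R_n(s)}\frac{ds}{s-x}&=1-\frac{Q_n(x)}{R_n(x)}+\mathbf 1_{\Delta_n}(x)\frac{\Psi_n(x)}{R_n(x)},\\
\frac1{2\pi\ic}\oint_{\Gamma_n}\frac{A_n(s)}{R_n(s)}\frac{ds}{s-x}&=1-\mathbf 1_{J\setminus\Delta_n}(x)\frac{\Psi_n(x)}{R_n(x)}.
\end{align*}
Subtracting, we obtain the Hermite-type formula
\begin{equation}\label{Hermite}
\Psi_n(x)-Q_n(x)=\frac{R_n(x)}{2\pi\ic}\oint_{\Gamma_n}B_n(s)\,\frac{\Phi_n(s)}{R_n(s)}\,p\left(\frac1{\phi_n(s)}\right)\frac{ds}{s-x}.
\end{equation}

Let $s\in\Gamma_n$ and $y=|\im s|>0$. Then $|s-x|\ge y$, and $|\Phi_n(s)/R_n(s)|\lesssim1/y$ by \eqref{R1}. By \eqref{phi} and \eqref{Gamma}, $|p(1/\phi_n(s))|\lesssim|w_n(s)|^{12}\lesssim y^6$. Hence \eqref{Hermite}, \eqref{R2}, and Lemma~\ref{lem:U}(i) yield
\[
|\Psi_n(x)-Q_n(x)|\lesssim n^2|\Phi_n(x)|\left(e^{-cn}+\int_0^1e^{-cny^2}y^4\,dy\right)\lesssim n^{-1/2}|\Phi_n(x)|.
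\]
Since $p(\pm1)=0$, the function $\Psi_n$ is continuous on $J$, and the bound extends to the excluded points.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\displaystyle\limsup_{n\to\infty}\int T_n^2E_n^{-1}d\mu\le2g(0)^2$.
\end{lemma}

\begin{proof}
Take $p$ and $Q_n$ as in Lemma~\ref{lem:trial}. Since $T_n$ is extremal for the measure $e^{h_n}E_n^{-1}\mu$ and $h_n\to0$ uniformly,
\[
\int T_n^2E_n^{-1}d\mu\le(1+o(1))\int Q_n^2E_n^{-1}d\mu.
\]
We split the last integral into three parts.

On $\Delta_n$ we have $E_n=|\Phi_n|^2$. On $\T$ we have $(\Psi_n/\Phi_n)\circ z_n=p+b_n\bar p$ and $|p+b_n\bar p|^2=2|p|^2+2\re(b_n\bar p^2)$. By Lemmas~\ref{lem:weak} and~\ref{lem:trial},
\[
\int_{\Delta_n}Q_n^2E_n^{-1}\mu'dx=\int\big|p+b_n\bar p+O(n^{-1/2})\big|^2|g_n|^2dm\to2\int|p|^2|g|^2dm.
\]

Next, by \eqref{B} and Lemma~\ref{lem:trial},
\[
Q_n^2E_n^{-1}\le\big(2|p(\phi_n)|+O(n^{-1/2})\big)^2e^{-U_n}\quad\text{on }J,
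\]
where $|p(\phi_n)|$ is the same on both sides of the cut because $p$ is real. The right-hand side is uniformly bounded. It tends to zero on $J\setminus\Delta$ by Lemma~\ref{lem:U}(ii), and its upper limit on $\Delta$ is at most $4|p(\phi_\Delta)|^2$. Dominated convergence and Fatou's lemma give
\[
\int_{J\setminus\Delta_n}Q_n^2E_n^{-1}\mu'dx\to0,\qquad
\limsup_{n\to\infty}\int Q_n^2E_n^{-1}d\mu^s\le4\int|p|^2d\sigma^s.
\]
Here $\sigma^s$ is the conjugation-invariant measure on $\T$ that $z_\Delta$ carries to $\mu^s_{|\Delta}$. It is singular with respect to $m$.

Write $p=(1-\zeta^2)^{12}r$, where $r$ is an arbitrary real polynomial with $r(0)=1$. We have shown that
\[
\limsup_{n\to\infty}\int T_n^2E_n^{-1}d\mu\le2\int|r|^2d\sigma,\qquad d\sigma:=|1-\zeta^2|^{24}\big(|g|^2dm+2\,d\sigma^s\big).
\]
Since $\int\log|1-\zeta^2|\,dm=0$, formula \eqref{SV} shows that the infimum of $\int|r|^2d\sigma$ is $\exp\int\log|g|^2dm=g(0)^2$.
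\end{proof}

\begin{lemma}
Theorem~\ref{thm:vw} holds.
\end{lemma}

\begin{proof}
Put $F_n:=g_n\cdot(T_n/\Phi_n)\circ z_n$ and $\gamma:=g(0)$. Since $T_n/\Phi_n$ is bounded in $D_{\Delta_n}$ and equals $1$ at infinity, $F_n\in H^2(\D)$ and $F_n(0)=g_n(0)\to\gamma$. By Lemma~\ref{lem:upper},
\[
\|F_n\|_2^2=\int_{\Delta_n}T_n^2E_n^{-1}\mu'dx\le2\gamma^2+o(1).
\]
Because $T_n$ is real, $F_n=\Theta_n\overline{F_n}$ on $\T$, where $\Theta_n:=b_ng_n/\overline{g_n}$ is unimodular. As $g_n\to g$ in $L^2(m)$ and $g\ne0$ almost everywhere, $g_n/\overline{g_n}\to g/\bar g$ in measure and hence in $L^2(m)$. Lemma~\ref{lem:weak} then shows that $\Theta_n\to0$ weakly in $L^2(m)$.

We have $\int F_n\,dm=g_n(0)$ and $\int F_n\overline{\Theta_n}\,dm=\int\overline{F_n}\,dm=g_n(0)$. Therefore
\[
\|F_n-\gamma(1+\Theta_n)\|_2^2=\|F_n\|_2^2-4\gamma g_n(0)+2\gamma^2+2\gamma^2\re\int\Theta_n\,dm\le o(1).
\]
Thus $F_n\to\gamma$ weakly in $H^2(\D)$, and so locally uniformly in $\D$. Finally, $g_n\to g$ locally uniformly in $\D$ and $\phi_n\to\phi_\Delta$ locally uniformly in $D_\Delta$. Hence
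\[
T_n/\Phi_n=(F_n/g_n)\circ\phi_n\to g(0)/(g\circ\phi_\Delta)
\]
locally uniformly in $D_\Delta$, as claimed.
\end{proof}

\section{Stability of OPs under a Change of Weight}\label{sec:st}

\subsection{Main Theorem}

The following estimate holds for every degree and needs no Szeg\H{o} condition.

\begin{theorem}\label{thm:st}
Let $J=\Delta(\mu)=[a,b]$, and let $K\subset\R$ be a compact set with $\delta:=\dist(K,J)>0$. For every $n\ge1$ and every real absolutely continuous function $f$ on $J$,
\[
\int_K\left|\frac d{dx}\log\left|\frac{T_n(e^f\mu)(x)}{T_n(\mu)(x)}\right|\right|dx\le\frac{|J|}{|J|+\delta}\int_J|f'|\,dx.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:st}}

We begin with the infinitesimal version. Let $P:=T_n(\mu)$ have zeros $t_1<\cdots<t_n$. Let $L_f$ be the polynomial of degree less than $n$ such that
\begin{equation}\label{L}
L_f+fP\ \text{ is orthogonal in $L^2(\mu)$ to all polynomials of degree less than $n$.}
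\end{equation}
That is, $-L_f$ is the orthogonal projection of $fP$ onto these polynomials. It is linear in $f$ and vanishes for constant $f$. Define numbers $\xi_k(f)$ by
\[
\frac{L_f(x)}{P(x)}=-\sum_{k=1}^n\frac{\xi_k(f)}{x-t_k}.
\]

\begin{lemma}\label{lem:markov}
We have
\[
\sum_{k=1}^n|\xi_k(f)|\left(\frac1{t_k-a}+\frac1{b-t_k}\right)\le\int_J|f'|\,dx.
\]
\end{lemma}

\begin{proof}
Up to a constant, $f$ is the difference of the strictly increasing functions $\epsilon x+\int_a^x\max(\pm f',0)\,dt$, where $\epsilon>0$. Their variations add up to $\int_J|f'|\,dx+2\epsilon|J|$. Since $\epsilon$ is arbitrary, we may assume by linearity that $f$ is strictly increasing.

The polynomials $P_k(x):=P(x)/(x-t_k)$ are orthogonal to $P$. They are also orthogonal to each other, because for $j\ne k$ the product $P_jP_k$ is $P$ times a polynomial of degree $n-2$. Testing \eqref{L} against $P_k$ gives Markov's formula
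\[
\xi_k(f)\int P_k^2\,d\mu=\int\big(f(x)-f(t_k)\big)(x-t_k)P_k^2(x)\,d\mu(x)>0.
\]
So all $\xi_k(f)$ are positive. Consequently, the function
\[
H(x):=f(x)-\sum_{k=1}^n\frac{\xi_k(f)}{x-t_k}
\]
increases strictly on $[a,t_1)$ and on $(t_n,b]$, and increases strictly from $-\infty$ to $+\infty$ on each $(t_k,t_{k+1})$. The inequality to be proved is exactly $H(a)\le H(b)$.

Suppose instead that $H(b)<\tau<H(a)$ for some $\tau$. Then $H-\tau$ has no zeros on $[a,t_1)\cup(t_n,b]$, and it has a single zero $y_k$ on each $(t_k,t_{k+1})$. The function
\[
u:=L_f+(f-\tau)P=(H-\tau)P
\]
is continuous on $J$, and $u(t_k)=-\xi_k(f)P_k(t_k)\ne0$. Thus $u$ vanishes only at $y_1,\ldots,y_{n-1}$ and changes sign at each of these points. Since $\mu$ has infinite support,
\[
\int u(x)\prod_{k=1}^{n-1}(x-y_k)\,d\mu(x)\ne0.
\]
This contradicts \eqref{L} and the orthogonality of $P$.
\end{proof}

\begin{lemma}
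Theorem~\ref{thm:st} holds.
\end{lemma}

\begin{proof}
Put $q:=|J|/(|J|+\delta)$. For $t\in(a,b)$,
\begin{equation}\label{gap}
\int_K\frac{dx}{(x-t)^2}\le\frac1{t-a+\delta}+\frac1{b-t+\delta}\le q\left(\frac1{t-a}+\frac1{b-t}\right).
\end{equation}
Let $P^{(s)}:=T_n(e^{sf}\mu)$, $s\in[0,1]$. By Cramer's rule its coefficients are smooth in $s$. Differentiating the orthogonality relations shows that $\partial_sP^{(s)}$ is the polynomial $L_f$ of \eqref{L} for the measure $e^{sf}\mu$. With $t_k$ and $\xi_k(f)$ taken for this measure,
\[
\partial_s\partial_x\log|P^{(s)}(x)|=\sum_{k=1}^n\frac{\xi_k(f)}{(x-t_k)^2},\quad x\in K.
\]
By \eqref{gap} and Lemma~\ref{lem:markov}, the norm of this function in $L^1(K)$ is at most $q\int_J|f'|\,dx$. Integration over $s\in[0,1]$ completes the proof.
\end{proof}

\end{document}
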